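# Length-independent drift of polymers with optimized charges in a flashing ratchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest drift that a distribution of charge can give to a long polymer in a flashing ratchet is determined up to a constant factor, for the Rubinstein–Duke (RD) and free motion (FM) models. Earlier numerical optimization for $N\le13$ reptons placed the whole charge on one repton. We prove that this choice gives a drift of at most $28/(N-7)$, whatever the potential and the switching. We then construct distributions with the same total charge whose drift is bounded below independently of $N$, in either direction, when the potential is on for much longer than it is off. Their stopping force grows at least linearly in $N$, and their efficiency stays bounded away from zero. For the FM polymer we also prove a length-independent forward drift at equal on and off times.

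## I. Introduction

The internal structure of a molecule can change both the size and the sign of its ratchet current [1]. The RD model [2] is a convenient setting for this question, because its length and its charges can be varied freely. Kauttonen, Merikoski and Pulkkinen studied it in time-dependent potentials together with the FM model, in which the reptation tube may break [3].

Kauttonen and Merikoski [4] then optimized the charges numerically at fixed total charge $N$. In the flashing ratchet, for both models and all lengths examined ($N\le13$), the forward drift was largest when one repton near an end carried all the charge. For uniform charges they found that the stopping force increases with $N$ and that the efficiency decreases. To our knowledge, the optimum for long chains has not been determined.

Exact results are available in constant fields. An RD chain pulled at one end by an infinite force has velocity $1/(3N-5)$ [5]. This was extended to a charged block followed by a neutral block in Ref. [6], which also describes the trapping of uniformly charged chains in U-shapes. Arbitrary charges have been treated in linear response [7]. In ratchets, long off-lattice polymers have been simulated [8], and long stretches of reversed potential are known to suppress the flux of interacting particles [9]. The last observation shows what is difficult about the RD model: a long random tube contains long stretches that point the wrong way.

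In this Article we prove that the optimal drift is of order one. The single-repton distribution therefore falls short of the optimum by a factor proportional to $N$. Our RD polymer crawls along its tube in a direction fixed by its charge sequence, whatever the shape of the tube, and a short block at its front steers it. Inchworm propulsion [10] and directed reptation of heterogeneous chains [11] are known in other models. The new elements here are their realization by static charges in the ratchet of Ref. [4], and bounds that are uniform in $N$.

Section II defines the model and the charge distributions, and Section III collects the methods. Section IV states the results and proves the upper bound. Section V analyzes the crawling mechanism, and Section VI contains the conclusions. Equal on and off times are treated in the Appendix.

## II. Model

### A. Moves and rates

The reptons have positions $x_1,\dots,x_N\in\mathbb Z$, with bonds $x_{i+1}-x_i\in\{-1,0,1\}$. In the FM model a repton may move by $\pm1$ whenever this constraint is preserved. In the RD model an interior repton must in addition have exactly one zero bond, so that its move exchanges its two bonds. "Left" and "right" refer to the index $i$, and "up" and "down" to $x$.

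The charges satisfy $q_i\ge0$ and $\sum_iq_i=N$. We use the potential and the exponential rates of Ref. [4]:
$$V(x)=0,\ 1,\ \tfrac12\quad\text{for }x\equiv0,\ 1,\ 2\pmod 3 .$$
An allowed move $x\to x'$ of repton $i$ has rate
$$\exp\Big\{-\frac{q_i}{2}\big[\chi\,(V(x')-V(x))+E\,(x'-x)\big]\Big\}.$$
Here $E$ is a load field, of total force $NE$, and is zero unless stated otherwise. The variable $\chi$ alternates between 1 (on) and 0 (off). The lifetimes of the two phases are exponential with means $T_{\rm on},T_{\rm off}$ (type 1 switching), or equal to these values (type 2). A *cycle* is an on-phase followed by an off-phase, and $T=T_{\rm on}+T_{\rm off}$.

Modulo translations by 3, the state space is finite and irreducible. Hence the drift $v=\lim\langle x_i(t)\rangle/t$ exists and does not depend on $i$ or on the initial state. As in Ref. [4], the efficiency against an opposing load is $\eta=N|Ev|/W_{\rm in}$, where $W_{\rm in}$ is the power spent in switching the potential on. Since $0\le V\le1$,
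$$W_{\rm in}\le N/T. \tag{1}$$

### B. Tube coordinate

For the RD model we introduce integers $s_i$ with $s_{i+1}-s_i=|x_{i+1}-x_i|$, updated so that a move of repton $i$ changes only $s_i$, by $\pm1$. The *tube* is the path $z(s)$, $s_1\le s\le s_N$, given by $z(s_i)=x_i$. Only the end reptons can modify it. For a neutral interior repton,
$$\frac{d}{dt}\langle s_i\rangle=\langle s_{i+1}-2s_i+s_{i-1}\rangle. \tag{2}$$

Let $\sigma=\pm1$ be the desired direction of transport. To treat both models together, we put $h_i=s_i$, $\rho=1/2$ for RD, and $h_i=\sigma x_i$, $\rho=0$ for FM.

### C. Non-uniform charge distributions

Fix integers $K\gg m$. We choose *anchors* $m+1=i_1<\dots<i_n=N-m$, with gaps equal to $K$ or $K+1$. This is possible, with $n\ge3$, for all large $N$. We use two kinds of blocks of $m$ reptons, numbered $k=1,\dots,m$ away from the adjacent anchor:

- A *folding block* has charges $4m\cdot3^{m-k}$.
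- A *tilting block* repeats the charges $(0,\,2\ln2,\,4\ln2)$ if $\sigma=1$, and $(0,\,4\ln2,\,2\ln2)$ if $\sigma=-1$.

The RD polymer has a folding block to the left of every anchor and a tilting block to the right of the last anchor. The FM polymer has a tilting block to the left of every anchor. The remaining non-anchor reptons are neutral.

The anchors share the rest of the total charge equally. For fixed $m$ and large $K$, their common charge $A$ satisfies $K/2\le A\le2K$. The parts into which the anchors cut the chain are called *pieces*.

## III. Analytical methods

### A. Couplings and relaxation

We drive the moves by Poisson clocks, one for each repton and direction [12]. Four facts will be used.

**(a) Monotonicity.** The FM dynamics preserves the coordinatewise order of configurations. Indeed, where two ordered copies coincide they have equal rates. An upward move allowed in the lower copy is then allowed in the upper one, and conversely for downward moves. It follows that the equilibrium law of an FM piece is stochastically increasing in its boundary heights.

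**(b) Locality.** Suppose that all rates are at most $r$ and that two chains agree within distance $l$ of a repton. Its trajectories agree up to time $t$ unless the clocks of $l$ consecutive reptons ring in order. This has probability at most $2(2rt)^l/l!$.

**(c) Mixing.** Freeze the anchors and keep the potential on. For fixed $m$, each piece is within $o(1)$ of equilibrium in total variation after time $K^4$, as $K\to\infty$. This holds uniformly in its initial state and, for RD, in its tube.

To prove this we use Wilson's argument [13]. Consider first a neutral piece with $K'\in\{K,K+1\}$ bonds, and resample each $h_i$ at rate one, uniformly among its allowed values. This dynamics is monotone, and the mean of the new value is $(h_{i-1}+h_{i+1})/2$. Couple the highest and lowest states. The mean of $\sum_i\sin(\pi i/K')(h_i^+-h_i^-)$ then decays at rate $1-\cos(\pi/K')$, which bounds the spectral gap from below.

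The Dirichlet form of the true neutral dynamics is at least as large, because a unit-rate walk on two or three points has gap at least one. A block changes weights and rates by factors bounded in terms of $m$. Thus the gap is at least $c_mK^{-2}$ and every state has weight at least $c_m3^{-K}$, which gives the claim. The two end pieces are irreducible chains whose size does not depend on $K$.

**(d) Ergodicity.** Consider the neutral FM bonds on the line, or on a half-line attached to a frozen repton. They are reversible with respect to the uniform product measure. The moves generate all adjacent exchanges of bonds, so an invariant function is exchangeable, and hence constant by the Hewitt–Savage law. By the spectral theorem, every $L^2$ initial density converges to 1.

### B. A criterion for uniform drift

We observe the polymer in *steps*, each consisting of a fixed number of cycles. Put $u_j=h_{i_j}-\rho\,i_j$, and let $\xi_j$ be its increment during a step. Anchor $j$ is *lagging* if, at the start of the step, $u_{j'}\ge u_j-\sqrt K$ for each existing neighbor $j'=j\pm1$.

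**Lemma 1.** *Suppose that there are $\Delta,B,\theta_0>0$ such that, from every configuration,*
$$\big\langle(1+\xi_j^2)e^{\theta_0|\xi_j|}\big\rangle\le B\ \text{ for all }j,\qquad \langle\xi_j\rangle\ge\Delta\ \text{ for lagging }j. \tag{3}$$
*If $K\ge K_0(\Delta,B,\theta_0)$, then the long-time mean advance of $h$ per step is at least $\Delta/4$, for every $n$.*

*Proof.* We use an exponential transformation of the heights, in the spirit of Ref. [14]. Let $\theta=\min(\theta_0,\Delta/B)$ and $Z=\sum_je^{-\theta u_j}$. For a lagging anchor,
$$\langle e^{-\theta\xi_j}\rangle\le1-\theta\Delta+\theta^2B/2\le1-\theta\Delta/2 .$$
Every other term of $Z$ is at most $e^{-\theta\sqrt K}$ times a neighboring term, and its mean grows by a factor of at most $B$. For large $K$, one step therefore multiplies the mean of $Z$ by at most
$$1-\theta\Delta/2+2Be^{-\theta\sqrt K}\le e^{-\theta\Delta/4}.$$
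After $t$ steps, Jensen's inequality gives $e^{-\theta\langle u_j\rangle}\le Z(0)e^{-\theta\Delta t/4}$. ∎

## IV. Results for the drift and the efficiency

### A. A speed limit for concentrated charge

**Theorem 1.** *If an RD or FM polymer contains $g\ge4$ consecutive neutral reptons, then*
$$|v|\le\frac{14}{g-3}.$$
*This holds for every periodic potential, load and Markovian or periodic switching. In particular, $|v|\le28/(N-7)$ if $N\ge9$ and only one repton is charged.*

*Proof.* We adapt the entropy argument of Holley and Stroock [15]. Put $R=\lfloor(g-2)/2\rfloor$ and choose $a$ so that the reptons $a-R,\dots,a+R$ are neutral and interior. For $0\le r\le R$, let $\mu_r$ be the steady-state law of the bonds adjacent to the reptons with $|i-a|\le r$.

Let $\mu$ be any marginal that includes both bonds of a neutral repton $i$. Orient each pair of states joined by a move of $i$ as $\omega\to\omega'$, in such a way that $J=\mu(\omega)-\mu(\omega')\ge0$. Summing over these pairs, define
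$$D_i(\mu)=\sum J\ln\frac{\mu(\omega)}{\mu(\omega')}\ \ge\ \sum\frac{J^2}{\mu(\omega)},\qquad S_r=\sum_{|i-a|\le r}D_i(\mu_r).$$
By the log-sum inequality, $D_i$ increases when more bonds are included. A repton has at most two moves, so the Cauchy–Schwarz inequality gives
$$v^2\le\Big(\sum J\Big)^2\le2D_i. \tag{4}$$

For $r<R$, stationarity of $\sum\mu_r\ln\mu_r$ gives $S_r=b_-+b_+$, where
$$b_\pm=\sum J\ln\frac{\mu_r(\bar\omega')}{\mu_r(\bar\omega)} .$$
The sum runs over the moves of repton $a\pm(r+1)$. The current $J$ is computed from the marginal $\mu$ that also includes the outer bond of this repton, and the bar deletes that bond.

We have $J\le\mu(\omega)\le\mu_r(\bar\omega)$, and each $\bar\omega'$ occurs at most four times. The inequality $\ln y\le y/e$ gives $b_\pm\le4/e$. The inequality $\ln y\le\sqrt y$, with Cauchy–Schwarz, gives
$$b_\pm\le2\sqrt{D_{a\pm(r+1)}(\mu_{r+1})}.$$
Consequently
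$$S_r\le3,\qquad S_r^2\le8\,(S_{r+1}-S_r). \tag{5}$$
For periodic switching, we average the entropy balance over a period. Equations (4) and (5) then hold for the averaged quantities, by concavity of the square root.

If $S_r>0$, Eq. (5) implies $1/S_r\ge1/S_{r+1}+1/11$. Hence $S_r\le11/(R-r)$. Taking $r=\lfloor R/2\rfloor$ and summing Eq. (4) over $2r+1$ reptons gives $v^2\le44/R^2$. Since $R\ge(g-3)/2$, the bound follows. A single charged repton leaves a neutral run with $g\ge(N-1)/2$. ∎

### B. Length-independent transport

**Theorem 2.** *Consider the RD or FM model with type 1 switching, and let $\sigma=\pm1$. There are constants $m$, $K$, $T_{\rm on}$, $T_{\rm off}$, $E_0>0$ and $N_0$ such that the distribution of Section II C satisfies*
$$\sigma v\ge1/T\qquad\text{for all }N\ge N_0\text{ and }|E|\le E_0 .$$
*The stopping force is therefore at least $NE_0$. By Eq. (1), the efficiency at $E=\sigma E_0$ is at least $E_0$.*

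The proof uses $T_{\rm on}\gg T_{\rm off}$. The next result applies to the equal lifetimes used in the optimization of Ref. [4].

**Theorem 3.** *Consider the FM model with $T_{\rm on}=T_{\rm off}=\tau$ and type 1 or type 2 switching. There are constants $K$, $\tau$ and $c>0$ such that, for all large $N$, equal charges on reptons spaced $K$ or $K+1$ apart give $v\ge c$.*

Every admissible distribution has a repton with $q_i\le1$. At zero load its rates are at most $e^{1/2}$, so $|v|\le e^{1/2}$. We conclude that for both models, both directions and all large $N$,
$$c\ \le\ \sup_{\mathbf q,\,T_{\rm on},\,T_{\rm off}}\sigma v\ \le\ e^{1/2}, \tag{6}$$
with $c>0$ independent of $N$. By Theorem 1, a distribution that comes within a fixed factor of this optimum has neutral runs of bounded length. It must therefore charge a positive fraction of the reptons.

## V. Internal dynamics of the crawling polymers

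We now prove Theorem 2, with one cycle per step and $T_{\rm on}=K^5$. The parameters are chosen in the order $\Delta,T_{\rm off},m,K,E_0$. The symbol $o(1)$ refers to $K\to\infty$ with the earlier parameters fixed, uniformly in $N$, $j$ and the initial configuration.

### A. Pinning in the on-phase

Adjacent values of $V$ differ by at least $1/2$. For $|E|\le1/(2K)$, an anchor therefore moves uphill in $V$ at total rate at most $4e^{-K/8}$ during the on-phase. It can make at most two consecutive downhill moves. Thus it makes at most $2+3U$ moves in this phase, where $U$ is a geometric variable with mean $o(1)$.

In the off-phase its total rate is at most 4. The first condition in Eq. (3) follows, with $B$ and $\theta_0$ depending only on $T_{\rm off}$. From now until Section V F we take $E=0$.

**Lemma 2.** *Up to an error $o(1)$ in total variation, the end of the on-phase has the following description. Anchor $j$ and its neighboring anchors have each moved at most twice. Given their positions, and for RD the tubes between them, the two pieces adjacent to anchor $j$ are independent and in equilibrium.*

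*Proof.* Let $t$ be the duration of the phase, which is independent of the clocks. We have $t>K^4$ with probability $1-o(1)$.

Continue the on-dynamics indefinitely. A move at time $t'$ belongs to $[t-K^4,t]$ with probability at most $K^{-1}P(t>t')$. The expected number of moves of the three anchors in that interval is therefore at most $(6+o(1))/K$. Freezing them at time $t-K^4$ thus changes the outcome with probability $o(1)$. Now apply (c). ∎

### B. Orientation of a tilting block

Let $\beta=1/147$.

**Lemma 3.** *Let a tilting block with a free outer end be in equilibrium, attached to a repton frozen at any position $x_0$. Denote its positions by $x_1,\dots,x_m$. Each bond is nonzero with probability at least $1/2$. Moreover,*
$$G=\max_{0\le k\le m}\big[\beta k-\sigma(x_k-x_0)\big]$$
*satisfies $\langle G\rangle\le C_0$, where $C_0$ is an absolute constant.*

*Proof.* The three values of a bond correspond exactly to the three residues modulo 3. Hence the residues of $x_1,\dots,x_m$ are independent, with weights $e^{-q_kV}$.

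For the charges $0$, $2\ln2$ and $4\ln2$, the laws of the residue are
$$\tfrac13(1,1,1),\qquad\tfrac17(4,1,2),\qquad\tfrac1{21}(16,1,4).$$
A bond adjacent to a neutral repton is uniform. For a bond between two charged reptons, $\sigma(x_{k+1}-x_k)$ equals $1,0,-1$ with probabilities $40/147$, $73/147$, $34/147$. This proves the first claim and gives
$$\langle\sigma(x_k-x_0)\rangle=\tfrac6{147}\lfloor k/3\rfloor\ge2\beta k-1 .$$

Changing one residue changes $x_k-x_0$ by at most 4. The bounded differences inequality [16] then gives, for $y\ge0$,
$$P\big[\beta k-\sigma(x_k-x_0)>1+y\big]\le e^{-(\beta k+y)^2/(8k)}.$$
Integrating over $y$ and summing over $k\ge1$ proves the second claim. ∎

The same estimate applies to a walk $W$ with independent uniform steps in $\{-1,0,1\}$. We enlarge $C_0$ so that also $\langle\sup_k(W_k-\beta k)\rangle\le C_0$, and we fix
$$\Delta=4(C_0+14)/\beta .$$

### C. The stroke of the RD polymer

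Let $a=i_j$ be a lagging anchor, and let $d=s_a-s_{a-m}$ be the length of its folding block. We claim that in the equilibrium of Lemma 2,
$$\langle d\rangle\le3,\qquad\langle s_{a+k}-s_a\rangle\ge k/3\quad(0\le k\le m), \tag{7}$$
*for every tube*.

Suppose first that $j>1$. The left piece has $K'\in\{K,K+1\}$ bonds, of which $\ell\le K'/2+\sqrt K+4$ are nonzero. A state of the block has weight
$$e^{-\text{energy}}\binom{K'-m}{\ell-d}.$$

Construct a reference state greedily, starting from the anchor. Each repton is placed one cell behind its predecessor if that cell belongs to the piece and has lower potential. Otherwise it is placed in the same cell as its predecessor. Since $V$ takes three values, the reference state has $d\le2$.

If another state first differs from it at repton $k$, its excess energy is at least
$$4m\Big(\tfrac12\,3^{m-k}-\sum_{l=k+1}^m3^{m-l}\Big)=2m .$$
For large $K$ we have $\ell\le\frac23(K'-m)$. Increasing $d$ by one therefore multiplies the binomial coefficient by at most 2. There are at most $2^m$ block states, so
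$$P(d\ge3)\le4^me^{-2m},\qquad\langle d\rangle\le2+m4^me^{-2m}\le3 .$$

For $j=1$ the block has a free end, and its residues are independent. Each is nonzero with probability at most $2e^{-2m}$, and $d\le1$ when all of them vanish. Thus $\langle d\rangle\le3$ again, whether or not the anchor is lagging.

For the second part of Eq. (7), suppose that $j<n$ and condition on the next folding block. At least $K'/2-\sqrt K-4-m$ nonzero bonds are then placed uniformly among the other bonds of the right piece. Each of these bonds is nonzero with probability at least $1/3$ for large $K$. For $j=n$ we use Lemma 3. This proves Eq. (7).

In the off-phase all reptons move as if neutral. Replace the polymer by an infinite chain that agrees with it within distance $m$ of $a$ and has zero bonds elsewhere. By (b), the mean displacement of the anchor changes by at most $\delta_m$, where $\delta_m\to0$ as $m\to\infty$ at fixed $T_{\rm off}$.

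Let $Y$ be a walk on $\mathbb Z$ that jumps at rate one in each direction, observed at an exponential time of mean $T_{\rm off}$. Solving Eq. (2), we find that the mean displacement in the infinite chain is $\langle s_{a+Y}-s_a\rangle$, with $s$ evaluated at the start of the off-phase. The on-phase contributes at least $-2-o(1)$. With Eq. (7) and $Y^+=\max(Y,0)$, this gives
$$\langle\xi_j\rangle\ge\tfrac13\langle\min(Y^+,m)\rangle-5-\delta_m-o(1).$$
Since $\langle Y^+\rangle\to\infty$ as $T_{\rm off}\to\infty$, we can choose $T_{\rm off}$, then $m$, then $K$, so that
$$\langle\xi_j\rangle\ge\Delta+1\qquad\text{for every lagging anchor.} \tag{8}$$

### D. Steering of the RD polymer

It remains to convert motion along the tube into motion in $x$. We must allow for the polymer retracting and rewriting its tube at either end. For this purpose, define
$$\varphi(s)=\sigma z(s)-\beta s,\qquad\Psi=\min_{s_{i_1}\le s\le s_{i_n}}\varphi(s).$$
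Only moves of the first or last anchor can change $\Psi$, and each such move lowers it by at most 2. Let $M_{\rm on}$ and $M_{\rm off}$ count these moves in the two phases of a cycle.

At the start of the off-phase, let $d$ be the length of the first folding block, and let $G$ be the variable of Lemma 3 for the tilting block. The cell at tube distance $l$ to the right of the last anchor is occupied by a block repton of index $k\ge l$. On that cell, therefore, $\varphi\ge\varphi(s_{i_n})-G$. On the cells to the left of the first anchor, $\varphi\ge\varphi(s_{i_1})-d$. Hence $\varphi\ge\Psi-G-d$ on the whole tube present at that time.

Let $\mathcal B$ be the event that a nonzero bond created at an end during the off-phase crosses the nearest anchor during that phase. Outside $\mathcal B$, both end anchors remain on the tube present at the start of the phase. The decrease of $\Psi$ in a cycle is thus at most
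$$\Gamma=2M_{\rm on}+G+d+2M_{\rm off}\mathbf 1_{\mathcal B}.$$

The event $\mathcal B$ requires ordered rings along a whole block, so the mean of the last term vanishes as $m\to\infty$. Lemmas 2 and 3 and the bound $\langle d\rangle\le3$ control the other terms. For large $m$ and $K$, and from every configuration,
$$\langle\Gamma\rangle\le C_0+12. \tag{9}$$
Finally, $\Psi$ differs from $\sigma x_{i_n}-\beta s_{i_n}$ by at most $2N$, so the two have the same long-time growth rate.

### E. The stroke of the FM polymer

We prove Eq. (8) by comparison with a symmetric ramp. On the infinite neutral chain, define an initial profile $y$ with $y_0=0$ as follows. Reading to the left from 0, take $H+1$ runs of 147 zero bonds, separated by $H$ single upward steps. Let $r$ be the length of this ramp. All other bonds are independent and uniform.

The map $y_k\mapsto H-y_{-r-k}$ preserves both the initial law and the dynamics. Therefore
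$$\langle y_0(t)\rangle+\langle y_{-r}(t)\rangle=H .$$
The initial bond law has a bounded density with respect to the uniform product measure. By (d), $\langle y_{-r}(t)-y_0(t)\rangle\to0$. Hence $\langle y_0(t)\rangle\to H/2$, and the same holds at an exponential time as $T_{\rm off}\to\infty$.

Now let $a=i_j$ be lagging. Apply Lemma 2, and measure heights relative to $h_a$ at the end of the on-phase. The previous anchor is at height at least $-\sqrt K-4$. The outermost repton of the next block is at height at least $-\sqrt K-4-m$. By (a), we obtain a stochastically lower configuration by fixing these two reptons at the integer parts of these bounds.

The intervening neutral stretches are then random walk bridges with $K+O(m)$ steps and displacement $O(\sqrt K)$. By the local central limit theorem, their partition functions change by a factor $1+o(1)$ when an endpoint moves by $O(m)$. Within distance $m$ of the anchor, the lower configuration therefore converges to the following law. On the right it has independent uniform bonds, and on the left it has an independent free tilting block. On the outer side of an end anchor this description is exact.

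Couple the bonds on the right with those of $y$. Along the ramp, $y_{-k}\le\beta k$. Thus, with probability $1-o(1)$, we have $h_{a+k}\ge y_k-G'$ for $|k|\le m$, where $G'$ is an integer with
$$0\le G'\le G+\sup_{k\ge0}(y_{-k}-\beta k),\qquad\langle G'\rangle\le2C_0 .$$
Extend $h$ outside this window by the bonds of $y$, so that the inequality holds everywhere. The off-phase dynamics commutes with integer shifts in height. By (a) and (b),
$$\langle\xi_j\rangle\ge\langle y_0(t_{\rm off})\rangle-2C_0-2-\delta_m-o(1),$$
where $t_{\rm off}$ is the duration of the off-phase. Choosing $H$, $T_{\rm off}$, $m$ and $K$ successively large gives Eq. (8).

### F. Load and completion of the proof

Fix the parameters above, with $K$ also large enough for Lemma 1. All charges and rates are now bounded independently of $N$, and the rates converge uniformly as $E\to0$.

By (b), we can couple the processes at fields $E$ and 0 for one cycle. The trajectories within distance $m$ of a given anchor then agree with probability tending to one, uniformly in $N$ and in the initial state. The variables $\xi_j$ and $\Gamma$ are determined by such trajectories, at one or two anchors, and have bounded second moments. Hence there is $E_0\in(0,1/(2K)]$ such that, for $|E|\le E_0$, Eqs. (8) and (9) deteriorate by at most one.

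Lemma 1 now shows that $h$ advances by at least $\Delta/4$ per cycle. For FM this gives $\sigma vT\ge\Delta/4\ge1$. For RD, Section V D gives
$$\sigma vT\ge\beta\Delta/4-(C_0+13)=1 .$$
This proves Theorem 2. ∎

## VI. Discussion

We have found the order of the optimal drift of long RD and FM polymers, in both directions. Concentrating the charge, which is optimal for the short chains of Ref. [4], gives at most $O(1/N)$. Spreading the same charge over a sequence of local motors gives a drift of order one, a stopping force at least proportional to $N$, and an efficiency that does not vanish. For the FM polymer, Theorem 3 shows that the single-repton rule fails at large $N$ even with the potential, rates and equal lifetimes for which it was found.

The constants in the lower bounds are very small and $N_0$ is very large. There is thus no conflict with the data for $N\le13$, and we have not located the crossover length or the exact optimizer. Our RD construction needs an on-phase long enough to renew the tilting block. Whether an RD polymer can have a length-independent drift at $T_{\rm on}=T_{\rm off}$ remains open.

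## Appendix: Details of the rapidly flashing ratchet

We prove Theorem 3. Place the anchors as in Section II C with $m=2$, but with all other reptons neutral. Then $A=N/n\ge K/2$. Take $h=x$ and $\tau=K^{-5}$. A step consists of $\lceil\lambda/\tau^2\rceil$ cycles, where $\lambda$ is chosen below, before $K$. Multiples of 3 are called *wells*.

### 1. Ideal dynamics and the moment bound

Neutral reptons always use their unit-rate clocks, and anchors use theirs in off-phases. In on-phases, an anchor is well approximated by the following instantaneous *ideal rule*, applied whenever possible:

- At residue 1, move down if this is allowed, and otherwise move up if that is allowed.
- At residue 2, move up if this is allowed.

Call an on-phase *faulty* if the anchor moves uphill, takes the slower of two available downhill moves, or fails to finish a fall before a neighbor's clock rings or the phase ends. Uphill rates are at most $e^{-A/4}$, and downhill rates are $e^{A/4}$ or $e^{A/2}$. For large $K$, the conditional probability of a fault is therefore at most $e^{-K/20}$.

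Call an off-phase *active* if the six clocks of the anchor and its two neighbors ring at least twice in it. These events are independent between cycles. Their probability is asymptotic to $\kappa\tau^2$, with $\kappa=36$ for type 1 and $\kappa=18$ for type 2.

An anchor is *settled* once it is in a well during an on-phase. Until the next active or faulty phase, it can only hop out and fall straight back. The other reptons then evolve as if it were frozen. In particular, a run of cycles with no active or faulty phase displaces any anchor by at most 4.

Let $M$ be the number of moves of the anchor in a cycle. The Poisson tail of the rings, together with the bound $2+3U$ of Section V A, gives
$$\langle e^{4+M}\mathbf 1_{\text{active or faulty}}\rangle\le C\tau^2,$$
conditionally on the past. The maximal displacement $\xi^*$ during a step therefore satisfies
$$\langle e^{\xi^*}\rangle\le e^4(1+C\tau^2)^{\lceil\lambda/\tau^2\rceil}\le C(\lambda). \tag{A1}$$
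This gives the first condition in Eq. (3). It also shows that events of probability $o(1)$ contribute $o(1)$ to mean displacements.

### 2. One active phase

Consider one ideal anchor at 0 in an otherwise neutral chain with independent uniform bonds. Each side is infinite, except that one side may be a free tail of two reptons. Start with an active phase, and suppose that no further one occurs. With probability $1-O(\tau)$ this phase contains exactly two rings of the six clocks, uniformly distributed over the 36 ordered pairs. The anchor then settles, if at all, in a well $\zeta\in\{-3,0,3\}$.

*The settling time is tight as $\tau\to0$.* Suppose that the unsettled anchor is in $\{1,2\}$. By (a), the other reptons stay below the process obtained by raising the initial configuration by 2 and freezing the anchor there. That process is stationary, does not depend on $\tau$, and is ergodic by (d). It therefore returns indefinitely to states in which both neighbors are at height 1.

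At each such return, there is a probability bounded below that, in the next unit of time, the only ring of the six clocks is a downward ring of the anchor in an off-phase. The anchor then settles at 0. If the anchor is in $\{-2,-1\}$, we instead lower the configuration by 2. Once both neighbors are at height at least $-1$, the ideal rule takes it to 0. This proves tightness.

*The mean of $\zeta$ is positive.* Run a second copy with the same initial state and clocks, but with the mirror image of the ideal rule under $x\mapsto-x$. By reflection symmetry, its outcome $\zeta'$ has the law of $-\zeta$.

The rule that consists only of the moves $1\to0$ and $2\to3$ is monotone in the positions of the anchor and its neighbors. The ideal rule adds upward moves to it, and the mirror rule adds downward moves. Hence the first copy stays above the second, and $\zeta\ge\zeta'$.

For strict inequality, suppose that the five reptons centered on the anchor start at heights $(1,1,0,1,1)$. Let the two rings raise the anchor and then its right neighbor. In the following on-phase the first anchor goes to 2, while the second stays at 1.

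Suppose that during the next unit of time the clocks of these five reptons ring exactly three times, separated by on-phases, in the following order: left neighbor up, left neighbor down, right neighbor down. The first ring sends the first anchor to 3. The last ring sends the second anchor to 0. This whole event has probability bounded below as $\tau\to0$. For some $c_1>0$ and all small $\tau$, therefore,
$$\langle\zeta\rangle=\tfrac12\langle\zeta-\zeta'\rangle\ge c_1. \tag{A2}$$

### 3. The advance of a lagging anchor

Let $w$ be the highest well not above a lagging anchor. By Eq. (A1), the neighboring anchors stay above $w-\lceil2\sqrt K\rceil$ throughout the step with probability $1-o(1)$. Freeze them at this level, and start from the lowest admissible configuration with the central anchor at $w$. By (a), this system bounds the true one from below. It also obeys Eq. (A1), and it has no fault during the step with probability $1-o(1)$.

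The number of active phases in the step converges to a Poisson variable of mean $\kappa\lambda$. With probability $1-o(1)$, they are separated from one another and from the ends of the step by at least $2K^9$ cycles. Condition on their locations. Over $K^9$ cycles, conditioning on inactivity changes the law of the clocks and lifetimes by only $O(K^9\tau^2)=o(1)$ in total variation.

These $K^9$ cycles last longer than $K^4$ with probability $1-o(1)$. By (c), the pieces adjacent to a settled anchor are therefore in equilibrium, up to $o(1)$, before the next active phase. Their end-to-end displacements are $O(\sqrt K)$. The local central limit theorem shows that the bonds in any fixed window around the anchor converge to independent uniform bonds.

By (b) and the tightness of the settling time, the analysis of one active phase applies. The anchor settles before the next $K^9$ cycles have elapsed, with probability $1-o(1)$, and its mean gain is at least $c_1-o(1)$.

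Apply this successively to the first $k$ active phases, let $K\to\infty$, and then let $k\to\infty$ using Eq. (A1). The initial lowering costs at most 2, and a hop in the final off-phase costs at most 1. Hence
$$\langle\xi_j\rangle\ge c_1\kappa\lambda-3-o(1).$$
Choose $\lambda=5/(c_1\kappa)$ and then $K$ large. Lemma 1 applies with $\Delta=1$ and gives, for all large $N$,
$$v\ge\frac{1}{8\tau\lceil\lambda/\tau^2\rceil}>0 . \qquad ∎$$
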